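\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\muasy}{\mu_{\min}^{\mathrm{asy}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Direct images of powers of nef line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given any vector bundle $M$ on a smooth projective variety $Y$, we construct a smooth fibration $f\colon X\to Y$ with rational fibres and a nef line bundle $L$ on $X$ such that $f_*L^m\simeq\Sym^mM$ for every $m$.
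It follows that subadditivity of the Iitaka dimension fails for nef line bundles, even up to numerical equivalence, and that the asymptotic minimal slope of a nef and big line bundle can be $-\infty$.
A variant shows that Viehweg's weak positivity theorem can fail in all degrees at once after a nef twist.
The construction rests on a nef vector bundle that has a trivial quotient, but whose symmetric powers have no sections.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All varieties in this paper are complex.
A \emph{fibration} is a surjective morphism with connected fibres between smooth projective varieties of positive dimension.

A basic way to produce sections of a line bundle $L$ on the total space of a fibration $f\colon X\to Y$ is to show that the sheaves $f_*L^m$ are positive.
When $Y$ is a curve, their positivity is measured by the \emph{asymptotic minimal slope}
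\[
	\muasy(L)=\liminf_{m\to\infty}\frac{\mu_{\min}(f_*L^m)}m .
\]
Here $\mu_{\min}$ is the smallest slope of a nonzero quotient bundle, and $\mu_{\min}(0)=+\infty$.
If $L$ is nef and $f$-ample, then it becomes ample after adding the pullback of an arbitrarily small ample class, and so $\muasy(L)\ge0$.
We study how much of this remains when $L$ is only nef:

\begin{ques}
	\label{question}
	Let $f\colon X\to Y$ be a fibration with very general fibre $F$, and let $L$ be a nef line bundle on $X$.
	\begin{enumerate}
		\item Does $\kappa(X,L\otimes f^*A)\ge\kappa(F,L|_F)+\dim Y$ hold for every ample line bundle $A$ on $Y$?
		\item If $Y$ is a curve, is $\muasy(L)\ge0$?
		\item If $Y$ is a curve, is at least $\muasy(L)>-\infty$?
	\end{enumerate}
\end{ques}

Part (1) has an affirmative answer when $L$ is $f$-big, since $L\otimes f^*A$ is then big.
It is the analogue for nef line bundles of a conjecture studied by Schnell \cite{schnell} in connection with the Campana--Peternell conjecture: if $\kappa(F)\ge0$ and $m_0K_X-f^*A$ is pseudoeffective for some $m_0\ge1$, then $mK_X-f^*A$ should be effective for some $m$.

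Parts (2) and (3) come from Arakelov geometry over the function field of $Y$.
Part (2) asks for the arithmetic Nakai--Moishezon criterion, which says that positivity of heights forces the spaces of sections to be spanned by small sections.
Over number fields, this criterion is due to Zhang \cite{zhang} when $L$ is ample on the generic fibre, and Moriwaki \cite{moriwaki} extended it to the semiample case.
See Balla\"y \cite{ballay} and Chen--Moriwaki \cite{chen-moriwaki} for the formulation in terms of slopes.
Part (3) asks whether the Harder--Narasimhan filtration of the section ring of the generic fibre is linearly bounded below, in the sense of Boucksom and Chen \cite{boucksom-chen}.
This holds when that ring is finitely generated.
The precise formulation of Question~\ref{question} is ours, and we are not aware of an answer to it in the literature.

Our main theorem says that nefness of $L$ imposes no positivity on the direct images of its powers:

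\begin{thm}[Theorem~\ref{realization}]
	\label{intro main}
	Let $Y$ be a smooth projective variety of positive dimension, and let $M$ be a nonzero vector bundle on $Y$.
	Then there are a Zariski locally trivial fibration $f\colon X\to Y$ with rational fibres and a nef line bundle $L$ on $X$ such that
	\[
		\bigoplus_{m\ge0}f_*L^m\simeq\bigoplus_{m\ge0}\Sym^mM
	\]
	as graded $\OO_Y$-algebras.
\end{thm}

In particular, the section ring of any line bundle on a smooth projective variety is the section ring of a nef line bundle.
Taking $M$ negative gives a negative answer to (1) and (2):

\begin{cor}[Proposition~\ref{iitaka}]
	\label{intro iitaka}
	There are a smooth fibration $f\colon X\to\PP^1$ with $\dim X=4$ and a nef line bundle $L$ on $X$ such that $\kappa(F,L|_F)=0$ for every fibre $F$, while
	\[
		\kappa(X,L\otimes f^*\OO(1))=-\infty .
	\]
	There is also such an example in which $X$ is a rational fivefold.
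\end{cor}

On a smooth rational variety, numerical and linear equivalence of divisors agree.
Thus the failure of (1) cannot be repaired by changing $L$ within its numerical class.
Our second theorem gives a negative answer to (3), even for big line bundles:

\begin{thm}[Theorem~\ref{slope}]
	\label{intro slope}
	There are a fibration $f\colon X\to\PP^1$ with $X$ rational and a nef and big line bundle $L$ on $X$ such that $\OO(-(m-1)(m-2))$ is a direct summand of $f_*L^m$ for every $m\ge1$.
	In particular, $\muasy(L)=-\infty$.
\end{thm}

Adjoint bundles usually behave better.
Viehweg \cite{viehweg} proved that $f_*\omega_{X/Y}^m$ is weakly positive for all $m\ge1$.
Mourougane \cite{mourougane} proved that $f_*(\omega_{X/Y}\otimes L)$ is nef if $f$ is smooth and $L$ is nef and $f$-ample.
In view of the theory of generalized pairs \cite{birkar-zhang}, one may hope that $f_*(\omega_{X/Y}\otimes L)^m$ is weakly positive for nef $L$, at least when $m$ is sufficiently divisible.
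We show in Proposition~\ref{adjoint} that this is false as well.

\begin{rem}
	None of the line bundles above is a canonical bundle, so our results do not bear on the conjectures of Iitaka and Campana--Peternell themselves.
	They concern function fields of characteristic zero, and we make no claim over number fields.
\end{rem}

Let us outline the proof of Theorem~\ref{intro main}.
We embed $M$ in a globally generated bundle $N$, with quotient bundle $Q$.
The aim is to discard the sections that come from $Q$ without losing nefness.
For this, we take an auxiliary variety $B$ with a nef line bundle $V$, no positive power of which has a section, and a non-split extension $E$ of $\OO_B$ by $V$.
The bundle
\[
	W=(E\boxtimes N)/(V\boxtimes M)
\]
on $B\times Y$ is nef, and it is an extension of $E\boxtimes Q$ by $M$.
The positive symmetric powers of $E\boxtimes Q$ have no sections along $B$ (Proposition~\ref{no sections}).
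Hence the tautological bundle of $\PP(W)$ has the required direct images.

The ingredients are classical.
Projectivizing a non-split extension of nef line bundles goes back to Serre's example; see \cite{hartshorne} and \cite[Example 1.7]{dps}.
The rational variety $B$ is taken from Nagata \cite{nagata}.
For Theorem~\ref{intro slope} we also use Cutkosky's split projective bundles \cite{cutkosky} and the quadratic growth of heights on an elliptic surface.

\section{Preliminaries}

\subsection{Nef vector bundles}

For a vector bundle $W$ of rank $r$ on a smooth projective variety $Z$, let $\rho\colon\PP(W)=\Proj\Sym W\to Z$ be the bundle of one-dimensional quotients.
It satisfies
\[
	\rho_*\OO_{\PP(W)}(m)=\Sym^mW\quad(m\ge0),\qquad
	\omega_{\PP(W)/Z}=\OO_{\PP(W)}(-r)\otimes\rho^*\det W .
\]
The bundle $W$ is \emph{nef} if $\OO_{\PP(W)}(1)$ is nef.
On a curve, a vector bundle is weakly positive if and only if it is nef.

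\begin{prop}[{\cite[\S 6.2]{lazarsfeld}}]
	\label{nef}
	Pullbacks, quotient bundles, direct sums and extensions of nef vector bundles are nef.
\end{prop}

\subsection{Filtrations of symmetric powers}

We will use the following standard filtration several times.

\begin{lem}
	\label{filtration}
	Let $0\to W'\to W\to W''\to0$ be an exact sequence of vector bundles, and let $k\ge0$.
	Then there is a filtration
	\[
		\Sym^kW=\mathcal F^0\supseteq\mathcal F^1\supseteq\dots\supseteq\mathcal F^k=\Sym^kW'\supseteq\mathcal F^{k+1}=0
	\]
	with $\mathcal F^i/\mathcal F^{i+1}\simeq\Sym^iW'\otimes\Sym^{k-i}W''$.
\end{lem}

\begin{proof}
	Let $\mathcal F^i$ be the image of the multiplication map $\Sym^iW'\otimes\Sym^{k-i}W\to\Sym^kW$.
	This map induces a morphism $\Sym^iW'\otimes\Sym^{k-i}W''\to\mathcal F^i/\mathcal F^{i+1}$.
	A local splitting of the sequence shows that it is an isomorphism.
\end{proof}

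\subsection{Nef line bundles without sections}

\begin{defi}
	An \emph{auxiliary pair} $(B,V)$ consists of a smooth projective variety $B$ and a nef line bundle $V$ on $B$ such that
	\[
		H^1(B,V)\ne0\quad\text{and}\quad H^0(B,V^i)=0\text{ for all }i\ge1 .
	\]
\end{defi}

To find such a pair with $B$ rational, we need the following theorem of Nagata:

\begin{thm}[\cite{nagata}]
	\label{nagata}
	Let $p_1,\dots,p_{16}$ be very general points of $\PP^2$, and let $i\ge1$.
	Then every plane curve with multiplicity at least $i$ at each $p_j$ has degree greater than $4i$.
\end{thm}

\begin{prop}
	\label{pairs}
	The following are auxiliary pairs:
	\begin{enumerate}
		\item a curve $B$ of genus $2$, with a non-torsion line bundle $V$ of degree $0$;
		\item the blow-up $B$ of $\PP^2$ at $16$ very general points, with $V=\OO_B(4\ell-\sum_je_j)$, where $\ell$ is the pullback of a line and the $e_j$ are the exceptional curves.
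	\end{enumerate}
\end{prop}

\begin{proof}
	In both cases Riemann--Roch gives $\chi(B,V)=-1$.
	Since $\dim B\le2$, this forces $H^1(B,V)\ne0$.
	The other conditions are clear in (1).

	In (2), the vanishing of $H^0(B,V^i)$ is Theorem~\ref{nagata}.
	To see that $V$ is nef, first place the $16$ points on a smooth quartic.
	Then $V$ is the class of the strict transform of the quartic.
	This is an irreducible curve of self-intersection $0$, so it is nef.
	Nefness on one fibre of a projective family implies nefness on a very general fibre \cite[Proposition 1.4.14]{lazarsfeld}.
\end{proof}

\section{Symmetric powers of non-split extensions}

Throughout this section, $B$ is a smooth projective variety, $V$ is a line bundle on $B$, and
\begin{equation}
	\label{extension}
	0\to V\to E\xrightarrow{\ \pi\ }\OO_B\to0
\end{equation}
is a non-split exact sequence.
We first check that it stays non-split on symmetric powers:

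\begin{lem}
	\label{nonsplit}
	For every $k\ge1$, the map $H^0(B,\Sym^kE)\to H^0(B,\OO_B)$ induced by $\Sym^k\pi$ is zero.
\end{lem}

\begin{proof}
	Define a morphism of vector bundles $c\colon\Sym^kE\to E$ by
	\[
		c(v_1\dotsm v_k)=\frac1k\sum_{i=1}^k\Bigl(\prod_{j\ne i}\pi(v_j)\Bigr)v_i .
	\]
	Then $\pi\circ c=\Sym^k\pi$.
	If a global section $\sigma$ of $\Sym^kE$ were mapped to $1$, then $c(\sigma)$ would split \eqref{extension}.
\end{proof}

\begin{prop}
	\label{no sections}
	Let $k\ge1$.
	\begin{enumerate}
		\item If $H^0(B,V^i)=0$ for all $i\ge1$, then $H^0(B,\Sym^k(E^{\oplus s}))=0$ for every $s\ge1$.
		\item If $V=\OO_B$, then $H^0(B,\Sym^kE)=H^0(B,V^k)$.
	\end{enumerate}
\end{prop}

\begin{proof}
	(1) Write $E^{\oplus s}=E\otimes\Lambda$ with $\Lambda=\CC^s$, and apply Lemma~\ref{filtration} to
	\[
		0\to V\otimes\Lambda\to E\otimes\Lambda\to\OO_B\otimes\Lambda\to0 .
	\]
	The quotient $\mathcal F^i/\mathcal F^{i+1}$ is a direct sum of copies of $V^i$, so $H^0(B,\mathcal F^1)=0$.
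	Suppose that $\sigma$ is a nonzero global section of $\Sym^k(E\otimes\Lambda)$.
	Then its image
	\[
		g\in H^0(B,\mathcal F^0/\mathcal F^1)=\Sym^k\Lambda
	\]
	is nonzero.
	Regard $g$ as a polynomial function on $\Lambda^\vee$, and choose $\lambda\in\Lambda^\vee$ with $g(\lambda)\ne0$.
	The map $\mathrm{id}\otimes\lambda\colon E\otimes\Lambda\to E$ sends $\sigma$ to a section of $\Sym^kE$ whose image in $H^0(B,\OO_B)$ is $g(\lambda)$.
	This contradicts Lemma~\ref{nonsplit}.

	(2) The kernel of $\Sym^k\pi$ is $V\otimes\Sym^{k-1}E$.
	By Lemma~\ref{nonsplit}, it contains every global section of $\Sym^kE$.
	The claim follows by induction on $k$.
\end{proof}

For an elliptic curve $B$, part (2) is due to Atiyah \cite{atiyah}.

\section{Existence of nef line bundles with prescribed direct images}

This section contains the proof of Theorem~\ref{intro main}.
We keep the sequence \eqref{extension}, and we now assume that $V$ is nef.
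Let $Y$ be a smooth projective variety, and let
\begin{equation}
	\label{presentation}
	0\to M\to N\to Q\to0
\end{equation}
be an exact sequence of vector bundles on $Y$, with $N$ globally generated.
Write $p\colon B\times Y\to B$ and $q\colon B\times Y\to Y$ for the projections.
Since $V\boxtimes M$ is a subbundle of $E\boxtimes N$, the quotient
\begin{equation}
	\label{def W}
	W=(E\boxtimes N)/(V\boxtimes M)
\end{equation}
is a vector bundle on $B\times Y$.

\begin{lem}
	\label{W}
	The bundle $W$ has the following properties.
	\begin{enumerate}
		\item It is nef.
		\item It fits into an exact sequence $0\to q^*M\to W\to E\boxtimes Q\to0$.
		\item A splitting of \eqref{presentation} over an open set $U\subseteq Y$ induces a splitting of this sequence over $B\times U$.
	\end{enumerate}
\end{lem}

\begin{proof}
	(1) The bundle $E$ is an extension of nef line bundles.
	Since $N$ is globally generated, $W$ is a quotient of a direct sum of copies of $p^*E$.
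	Hence $W$ is nef by Proposition~\ref{nef}.

	(2) The subbundle $(E\boxtimes M)/(V\boxtimes M)$ of $W$ is $\OO_B\boxtimes M=q^*M$.
	The quotient of $W$ by it is $(E\boxtimes N)/(E\boxtimes M)=E\boxtimes Q$.

	(3) A splitting $Q|_U\to N|_U$ gives a map $E\boxtimes Q\to E\boxtimes N\to W$ over $B\times U$.
	It is a right inverse of the surjection in (2).
\end{proof}

We now state Theorem~\ref{intro main} in a more precise form.
The version in the introduction is obtained from the pair in Proposition~\ref{pairs}(2).

\begin{thm}
	\label{realization}
	Let $(B,V)$ be an auxiliary pair.
	Let $Y$ be a smooth projective variety of dimension $d\ge1$, and let $M$ be a vector bundle of rank $r\ge1$ on $Y$.
	Then there are a Zariski locally trivial fibration $f\colon X\to Y$ and a nef line bundle $L$ on $X$ such that
	\[
		\bigoplus_{m\ge0}f_*L^m\simeq\bigoplus_{m\ge0}\Sym^mM
	\]
	as graded $\OO_Y$-algebras.
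	Every fibre $F$ is the projectivization of a vector bundle of rank $r(2d+1)$ on $B$, and $\kappa(F,L|_F)=r-1$.
\end{thm}

\begin{proof}
	Since $H^1(B,V)\ne0$, a non-split sequence \eqref{extension} exists.
	Choose a very ample line bundle $H$ on $Y$ such that $M\otimes H$ is globally generated.
	General $d+1$ sections of $H$ have no common zero, so they define a subbundle $\OO_Y\subseteq H^{\oplus(d+1)}$.
	Tensoring with $M$ gives a sequence \eqref{presentation} in which $N=(M\otimes H)^{\oplus(d+1)}$ and $Q$ has rank $rd$.

	Define $W$ by \eqref{def W}, and set
	\[
		X=\PP(W),\qquad L=\OO_{\PP(W)}(1).
	\]
	Let $f$ be the composition $X\to B\times Y\to Y$.
	The line bundle $L$ is nef by Lemma~\ref{W}(1), and $f_*L^m=q_*\Sym^mW$.

	Cover $Y$ by affine open sets $U$ on which $M$ and $Q$ are trivial.
	The sequence \eqref{presentation} splits over each of them.
	By Lemma~\ref{W}(3), we have
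	\begin{equation}
		\label{local}
		W|_{B\times U}\simeq p^*(\OO_B^{\oplus r}\oplus E^{\oplus rd}).
	\end{equation}
	Thus the pair $(X,L)$ is a product over $U$, with fibre $\PP(\OO_B^{\oplus r}\oplus E^{\oplus rd})$.

	For $k\ge1$, Proposition~\ref{no sections}(1) gives
	\[
		\bigl(q_*\Sym^k(E\boxtimes Q)\bigr)\big|_U
		\simeq H^0(B,\Sym^k(E^{\oplus rd}))\otimes\OO_U=0 .
	\]
	By Lemmas~\ref{filtration} and~\ref{W}(2), the bundle $\Sym^mW/q^*\Sym^mM$ has a filtration with graded pieces
	\[
		q^*\Sym^{m-k}M\otimes\Sym^k(E\boxtimes Q),\qquad 1\le k\le m.
	\]
	All of them have zero direct image on $Y$, by the projection formula.
	Therefore the natural map $\Sym^mM\to q_*\Sym^mW$ is an isomorphism.
	These maps are induced by the single inclusion $q^*M\to W$, so they respect multiplication.

	Finally, \eqref{local} shows that the formation of $f_*L^m$ commutes with restriction to fibres.
	The section ring of $L|_F$ is thus a polynomial ring in $r$ variables, and $\kappa(F,L|_F)=r-1$.
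\end{proof}

\section{Direct images on the projective line}

We now specialize to fibrations over $\PP^1$, and we abbreviate $\OO_{\PP^1}(a)$ to $\OO(a)$.
We begin with Corollary~\ref{intro iitaka}:

\begin{prop}
	\label{iitaka}
	Let $a\ge1$ be an integer.
	There are a smooth fibration $f\colon X\to\PP^1$ and a nef line bundle $L$ on $X$ such that $\kappa(F,L|_F)=0$ for every fibre $F$, $\muasy(L)=-a$, and for every integer $b$,
	\[
		\kappa(X,L\otimes f^*\OO(b))=
		\begin{cases}
			-\infty&\text{if }b<a,\\
			0&\text{if }b=a,\\
			1&\text{if }b>a.
		\end{cases}
	\]
	The variety $X$ can be chosen to be a fourfold, or to be a rational fivefold.
\end{prop}

\begin{proof}
	Apply Theorem~\ref{realization} to $M=\OO(-a)$.
	Then $f_*L^m=\OO(-am)$, and so
	\[
		H^0(X,(L\otimes f^*\OO(b))^m)=H^0(\PP^1,\OO((b-a)m)).
	\]
	The variety $X$ is the projectivization of a bundle of rank $3$ on $B\times\PP^1$.
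	The two pairs of Proposition~\ref{pairs} give a fourfold and a rational fivefold, respectively.
\end{proof}

Corollary~\ref{intro iitaka} is the case $a=2$.
Next we treat adjoint bundles, for which we take $B$ to be an elliptic curve:

\begin{prop}
	\label{adjoint}
	There are a smooth fibration $f\colon X\to\PP^1$ with $\dim X=4$ and a nef line bundle $L$ on $X$ such that
	\[
		f_*(\omega_{X/\PP^1}\otimes L)^m\simeq\bigoplus_{i=0}^{2m}\OO(2i-m)
	\]
	for every $m\ge1$.
	In particular, none of these sheaves is weakly positive.
\end{prop}

\begin{proof}
	Let $B$ be an elliptic curve, let $V=\OO_B$, and take a non-split sequence \eqref{extension}.
	For \eqref{presentation}, take the Euler sequence
	\[
		0\to\OO(-1)\to\OO^{\oplus2}\to\OO(1)\to0 .
	\]
	Then $W$ has rank $3$, and $\det W=q^*\OO(1)$ by Lemma~\ref{W}(2).
	Let $X=\PP(W)$ and $L=\OO_{\PP(W)}(5)$.
	Then $L$ is nef, and
	\begin{equation}
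		\label{canonical}
		\omega_{X/\PP^1}\otimes L=\OO_{\PP(W)}(2)\otimes f^*\OO(1).
	\end{equation}

	Besides $q^*M$, the bundle $W$ contains $(V\boxtimes N)/(V\boxtimes M)=q^*Q$.
	We thus get a map $q^*(M\oplus Q)\to W$.
	Locally over $\PP^1$, it is the pullback of the inclusion $\OO_B\oplus V\to\OO_B\oplus E$.
	By Proposition~\ref{no sections}(2), this inclusion induces an isomorphism on the global sections of all symmetric powers.
	Hence
	\[
		q_*\Sym^jW=\Sym^j(\OO(-1)\oplus\OO(1))
	\]
	for all $j\ge0$.
	Taking $j=2m$ and using \eqref{canonical}, we obtain the formula.
	The summand with $i=0$ has degree $-m$.
\end{proof}

For Theorem~\ref{intro slope}, we first produce quadratic negativity without asking for nefness:

\begin{lem}
	\label{quadratic}
	There are a fibration $g\colon Y\to\PP^1$ with $Y$ a rational threefold and a line bundle $M$ on $Y$ such that $\OO(-(m-1)(m-2))$ is a direct summand of $g_*M^m$ for every $m\ge1$.
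\end{lem}

\begin{proof}
	Let $h\colon S\to\PP^1$ be the elliptic fibration obtained by blowing up the nine base points of a general pencil of plane cubics.
	The non-integral cubics form a subset of codimension $2$ in the space of cubics, so all fibres of $h$ are integral.
	The class of a fibre is $-K_S$.
	Let $C_0$ and $C_1$ be two of the exceptional curves.
	They are disjoint sections of $h$ with self-intersection $-1$.

	For $k\ge0$, set $D_k=k(C_1-C_0)+C_0$.
	This divisor has degree $1$ on each fibre, and the fibres are integral curves with trivial dualizing sheaf.
	Hence $R^1h_*\OO_S(D_k)=0$, and $h_*\OO_S(D_k)$ is a line bundle.
	We have $D_k^2=-k^2-(k-1)^2$ and $K_S\cdot D_k=-1$, so Riemann--Roch gives
	\[
		\chi(\PP^1,h_*\OO_S(D_k))=\chi(S,\OO_S(D_k))=1-k(k-1).
	\]
	It follows that $h_*\OO_S(D_k)=\OO(-k(k-1))$.

	Let
	\[
		Y=\PP\bigl(\OO_S(C_1-C_0)\oplus\OO_S(C_0)\bigr),\qquad M=\OO_Y(1),
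	\]
	and let $g$ be the composition $Y\to S\to\PP^1$.
	The direct image of $M^m$ on $S$ has $\OO_S(D_{m-1})$ as a direct summand.
	Applying $h_*$ proves the lemma.
\end{proof}

It remains to combine this with Theorem~\ref{realization}:

\begin{thm}
	\label{slope}
	There are a fibration $f\colon X\to\PP^1$ with $X$ rational of dimension $12$ and a nef and big line bundle $L$ on $X$ such that $\OO(-(m-1)(m-2))$ is a direct summand of $f_*L^m$ for every $m\ge1$.
	In particular, $\muasy(L)=-\infty$.
\end{thm}

\begin{proof}
	Take $g\colon Y\to\PP^1$ and $M$ as in Lemma~\ref{quadratic}.
	Apply Theorem~\ref{realization} with the pair of Proposition~\ref{pairs}(2).
	We get a fibration $f_1\colon X_1\to Y$, with $X_1$ rational of dimension $11$, and a nef line bundle $L_1$ on $X_1$ with $f_{1*}L_1^m\simeq M^m$ for all $m\ge0$.

	Choose an ample line bundle $H$ on $X_1$, and set
	\[
		X=\PP(L_1\oplus H),\qquad L=\OO_X(1).
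	\]
	Then $L$ is nef by Proposition~\ref{nef}.
	It is big because
	\[
		c_1(L)^{12}=\sum_{i=0}^{11}c_1(L_1)^i\,c_1(H)^{11-i}\ge c_1(H)^{11}>0 .
	\]
	Let $f$ be the composition $X\to X_1\to Y\to\PP^1$.
	The direct image of $L^m$ on $X_1$ has $L_1^m$ as a direct summand.
	Hence $f_*L^m$ has $g_*M^m$ as a direct summand, and Lemma~\ref{quadratic} completes the proof.
\end{proof}

\begin{rem}
	Let $L$ be as in Theorem~\ref{slope}, and put $L_a=L\otimes f^*\OO(a)$ for an integer $a\ge1$.
	Every curve $\Gamma\subseteq X$ dominating $\PP^1$ satisfies $L_a\cdot\Gamma\ge a\deg(\Gamma/\PP^1)$.
	In other words, all algebraic points of the generic fibre have height at least $a$.
	Yet $f_*L_a^m$ has a direct summand of negative degree for all large $m$, so the global sections of $L_a^m$ do not span the space of its sections on the generic fibre.
	Thus the Nakai--Moishezon criterion over $\CC(t)$ does not extend from semiample to nef and big line bundles, however large the heights are.
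\end{rem}

\end{document}
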